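\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\va}{\mathrm{vol}_{M|\alpha}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Restricted volumes and faces of the Mori cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

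\begin{abstract}
We prove that every rational supporting hyperplane of the Mori cone of a smooth
projective variety cuts out a rational face. This follows from a Nakai--Moishezon
criterion for an arbitrary face, which also holds on compact K\"ahler manifolds and
describes all extremal rays. We then define the restricted volume along a nef class,
describe it by positive currents, and show that it is a numerical invariant. When the
nef class has numerical dimension $n-2$, this volume is computed by a Zariski
decomposition, which always exists.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $X$ is a smooth complex projective variety and $M$ is a compact connected
K\"ahler manifold, both of dimension $n\geq 2$. The letter $V$ stands for an irreducible
subvariety of dimension $d\geq 1$. We write $\NE(X)$ for the Mori cone and $\Mov(X)$ for
the closed cone of movable curves, which is dual to the pseudo-effective cone
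(see \cite{BDPP13}). A nef divisor $L$ determines the face
\begin{equation*}
F(L):=\{\gamma\in\NE(X)\ |\ L\cdot\gamma=0\}.
\end{equation*}

If $L$ is semi-ample, this face is understood through the fibration defined by $L$: it is
the closed cone generated by the curves in the fibers. In particular it is
\textit{rational}, which means that its linear span is defined over $\QQ$, or equivalently
that its rational points are dense in it. By the cone theorem, all $K_X$-negative faces
arise in this way. Elsewhere the Mori cone can be round, and it can have irrational extremal
rays. A non-zero face $F(L)$ may also contain no curve at all, as in Mumford's example
(see \cite[Section 1.5]{La}). Campana and Peternell \cite{CP90} proved that a nef
$\RR$-divisor $L$ which is not ample satisfies $(L^d\cdot V)=0$ for some $V$. This produces one
element of $F(L)$, but it does not describe the face. Our first result says that the
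rationality holds without any assumption on $K_X$ or on the sections of $L$.

\begin{theo}\label{main1}
Let $L$ be a nef $\QQ$-divisor on $X$. Then the faces $\NE(X)\cap L^{\perp}$ and
$\Mov(X)\cap L^{\perp}$ are rational.
\end{theo}

\begin{rem}
For instance, the $K_X$-trivial face of $\NE(X)$ is rational whenever $-K_X$ is nef.
Likewise, a facet of the nef cone is rational as soon as its relative interior contains one
rational point. The statement on $\Mov(X)$ becomes false if $L$ is only pseudo-effective
(see subsection 3.4).
\end{rem}

The reason behind Theorem \ref{main1} is that the highest non-zero power of $L$ on each
subvariety can play the role of a fiber. The same idea applies to transcendental classes,
and to faces which are not cut out by a single hyperplane. Let $\cH$ be either
$H^{1,1}(M,\RR)$, or the N\'eron--Severi space $N^1(X)_{\RR}$ if $M=X$. Let
$\cK\subset\cH$ be the cone of K\"ahler classes in $\cH$, and fix $\omega\in\cK$.
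Let $\cN\subset\cH^{*}$ be the closed dual cone of $\cK$. In the second case we have
$\cN=\NE(X)$.

\begin{defi}\label{flag}
A sequence $\A=(\A_1,\dots,\A_r)$ in $\cH$ is a \textit{nef flag} if each $\A_i$ is
non-negative on $F_{i-1}$, where $F_0:=\cN$ and $F_i:=F_{i-1}\cap\A_i^{\perp}$.
We put $F(\A):=F_r$.

Given $V$, let $\nu(V)$ be the lexicographically largest $k\in\ZZ_{\geq0}^{r}$ such that
$|k|\leq d$ and $(\A^{k}\cdot\omega^{d-|k|}\cdot V)\neq0$, where
$\A^k:=\A_1^{k_1}\cdots\A_r^{k_r}$. We set $m=m(V):=d-|\nu(V)|$ and
\begin{equation*}
(\B_1\cdots\B_m)_V:=(\A^{\nu(V)}\cdot\B_1\cdots\B_m\cdot V)
\qquad(\B_1,\dots,\B_m\in\cH).
\end{equation*}
If $m\geq1$ and $\eta\in\cK$, we call
$\A^{\nu(V)}\cdot\eta^{m-1}\cdot V\in\cH^{*}$ a \textit{fiber class} of $\A$.
\end{defi}

Every face of $\cN$ is of the form $F(\A)$. When $r=1$, a nef flag is a nef class, and
$\nu(V)$ is its numerical dimension on $V$.

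\begin{theo}\label{main2}
Let $\A$ be a nef flag.

$(1)$ A class $\B\in\cH$ is positive on $F(\A)\setminus\{0\}$ if and only if
$(\B^{j}\cdot\omega^{m-j})_V>0$ for all $V$ and all $1\leq j\leq m=m(V)$.

$(2)$ The fiber classes of $\A$ are non-zero elements of $F(\A)$, and they have the same
linear span as $F(\A)$.

$(3)$ Every extremal ray of $\cN$ is spanned by a fiber class of some nef flag. Hence $\cN$
is the set of finite non-negative combinations of fiber classes of nef flags, and no
closure is needed.
\end{theo}

For the empty flag, (1) is the numerical criterion of Campana--Peternell \cite{CP90} and
Demailly--P\u{a}un \cite{DP04}. For $r=1$, it describes the interior of the tangent cone to
the nef cone at an arbitrary boundary point.

We next turn to volumes. Matsumura \cite{Mat13} expressed the restricted volume of a big
divisor along a subvariety in terms of positive currents. He also showed that this volume
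depends only on the numerical class of the subvariety exactly when the divisor has a Zariski
decomposition. We replace the subvariety by the highest non-zero power of a nef class,
which need not be the class of any effective cycle.

\begin{theo}\label{main3}
Let $\A$ be a nef class on $M$ of numerical dimension $\nu=n-m<n$, and let $\theta$ be a
smooth form in $\A$. For every $\B\in H^{1,1}(M,\RR)$, the limit
\begin{equation*}
\va(\B):=\lim_{s\to\infty}\frac{\vol(\B+s\A)}{\binom{n}{\nu}s^{\nu}}
\end{equation*}
exists, and
\begin{equation*}
\va(\B)=\sup_{T}\int_M T_{\ac}^{m}\wedge\theta^{\nu}.
\end{equation*}
Here $T$ runs over the positive currents with analytic singularities in the classes
$\B+s\A$ with $s\geq0$, and the supremum is zero if there is no such current. Moreover,
$\va(\B+\xi)=\va(\B)$ whenever $(\xi\cdot\A^{\nu}\cdot\eta^{m-1})=0$ for all K\"ahler
classes $\eta$.
\end{theo}

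We call $\va(\B)$ the \textit{restricted volume of $\B$ along $\A$}. Nefness cannot be
dropped here: along a pseudo-effective class the volume may grow with a non-integral
exponent (see \cite{Les22}).

In higher dimensions a big class need not have a Zariski decomposition on any modification
(see \cite{Nak}). When $m=2$, this difficulty disappears in the limit $s\to\infty$.

\begin{theo}\label{main4}
Let $\A$ be a nef class on $M$ of numerical dimension $n-2$, and put
$q(\B,\B'):=(\A^{n-2}\cdot\B\cdot\B')$. Suppose that $\B+s\A$ is big for some $s$.
Then there is a unique effective $\RR$-divisor $N$ on $M$, with components $N_i$, such that
$P:=\B-\{N\}$ has the following properties.

$(1)$ $q(P,\eta)\geq0$ for every pseudo-effective class $\eta$.

$(2)$ $q(P,N_i)=0$ for every $i$.

$(3)$ The matrix $\big(q(N_i,N_j)\big)$ is negative definite.

\noindent
Furthermore $\va(\B)=q(P,P)$. If $\A$ and $\B$ are rational, then $N$ is a $\QQ$-divisor and
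$\va(\B)\in\QQ$.
\end{theo}

The proof of Theorem \ref{main2} follows the induction on subvarieties of \cite{CP90} and
\cite{DP04}. The additional point is that both steps of this induction, the bigness
criterion and the choice of the next subvariety, can be made uniform as a class tends to
infinity along a flag. Applying Siu's bigness criterion near a nef class of volume zero is
an idea familiar from Yuan's equidistribution theorem \cite{Yua08}, which corresponds to
$m=1$. In Theorem \ref{main4} we construct $N$ by Bauer's method for surfaces \cite{Bau09}.

These results describe the nef cone to first order only. They do not decide whether the
smallest face of the nef cone containing a rational point is rational. Nor do they decide
whether nefness of Cartier divisors is open in families, a property which fails for
$\RR$-divisors (see \cite{Les14}).

\section{Preliminaries}

This section collects the tools used later. All of them are elementary or known.

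\subsection{Lexicographic asymptotics}
We say that a property of $s=(s_1,\dots,s_r)\in\RR^r$ holds \textit{for $s\gg0$} if
\begin{equation*}
\exists c_r\ \forall s_r\geq c_r\quad \exists c_{r-1}\ \forall s_{r-1}\geq c_{r-1}
\quad\cdots\quad\exists c_1\ \forall s_1\geq c_1
\end{equation*}
the property is true. Finitely many properties which hold for $s\gg0$ hold simultaneously
for $s\gg0$. The notion is invariant under translations of $s$.

The \textit{leading exponent} of a non-zero real polynomial $p(s)$ is the lexicographically
largest exponent which occurs in it. For $s\gg0$, the sign of $p(s)$ is the sign of the
corresponding coefficient. Hence, if $0<p(s)\leq p'(s)$ for $s\gg0$, the leading exponent of
$p$ is at most that of $p'$.

\subsection{Cones and faces}
The slice $\{\gamma\in\cN\ |\ \omega\cdot\gamma=1\}$ is compact. Since $\cK$ is an open
convex cone, a class lies in $\cK$ if and only if it is positive on $\cN\setminus\{0\}$.

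Every face $F$ of $\cN$ comes from a nef flag. Indeed, suppose that $F$ is a proper face of
$F_{i-1}$. Then it lies in the relative boundary of $F_{i-1}$. Thus some $\A_i\in\cH$ vanishes
on $F$ and is non-negative and not identically zero on $F_{i-1}$. We get
$F\subseteq F_i$ and $\dim F_i<\dim F_{i-1}$, so the process reaches $F$.

For a nef flag $\A$ and $s\in\RR^r$, we write $s\A:=\sum_i s_i\A_i$.

\begin{lemm}\label{kleiman}
A class $\B\in\cH$ is positive on $F(\A)\setminus\{0\}$ if and only if $\B+s\A\in\cK$ for
$s\gg0$.
\end{lemm}

\begin{proof}
The condition is sufficient because each $\A_i$ vanishes on $F(\A)$. Conversely, suppose that
a class $\B'$ is positive on $F_i\setminus\{0\}$. By compactness of the slice,
$\B'+s_i\A_i$ is positive on $F_{i-1}\setminus\{0\}$ for all large $s_i$. We apply this for
$i=r,r-1,\dots,1$.
\end{proof}

\subsection{Currents and volumes}
A class is big if it contains a K\"ahler current. By \cite{Dem92}, this current can be chosen
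with analytic singularities, and it is then smooth outside a proper analytic subset.
For each $V$ we fix a resolution $\mu:\widetilde V\to V$ by a compact K\"ahler manifold. We
say that $\B$ is \textit{big on $V$} if $\mu^{*}\B$ is big.

Let $T$ be a positive current with analytic singularities in a class $\delta$. There is a
modification $\pi:M'\to M$ from a compact K\"ahler manifold such that $\pi^{*}T=b+[E]$, where
$b$ is a smooth semi-positive form and $E$ is an effective $\RR$-divisor. We call the nef class
$Q:=\{b\}$ a \textit{moving part} of $\delta$. For a smooth closed $(1,1)$-form $\theta$ we have
\begin{equation}\label{moving}
\int_M T_{\ac}^{j}\wedge\theta^{n-j}=(Q^{j}\cdot\pi^{*}\{\theta\}^{n-j}).
\end{equation}
We usually omit $\pi^{*}$. By \cite{Bou02}, the volume is continuous, it vanishes outside the
big cone, and it is invariant under modifications. It does not decrease when a
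pseudo-effective class is added, and it equals the top self-intersection number on nef classes.
For a big class $\delta$, we have $\vol(\delta)=\sup_Q(Q^n)$, where $Q$ runs over the moving
parts of $\delta$.

\begin{theo}\label{morse}
Let $A$ and $B$ be nef classes on a compact K\"ahler manifold of dimension $n$.

$(1)$ $($\cite{Pop16}$)$ If $(A^n)>n(A^{n-1}\cdot B)$, then $A-B$ is big.

$(2)$ $($\cite{Tos26}$)$ We have $\vol(A-B)\geq(A^n)-n(A^{n-1}\cdot B)$.

$(3)$ $($\cite{Tos26}$)$ The volume is of class $C^1$ on the big cone. If $\delta$ is big and
$B$ is K\"ahler, then
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\vol(\delta+tB)=n\langle\delta^{n-1}\rangle\cdot B
=n\sup_Q\,(Q^{n-1}\cdot B),
\end{equation*}
where $Q$ runs over the moving parts of $\delta$.
\end{theo}

For $\RR$-divisors on a projective variety, (1) and (2) are Siu's inequality
\cite[Theorem 2.2.15]{La}, and (3) is proved in \cite{BFJ09}. Theorems \ref{main1} and
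\ref{main2} do not depend on \cite{Tos26}.

\subsection{Inequalities for nef classes}
An intersection number of nef classes does not decrease if a factor $A$ is replaced by a nef
class $A'$ with $A'-A$ pseudo-effective. We use this fact freely. By the
Khovanskii--Teissier inequalities, the function $A\mapsto(A^{n-1}\cdot B)^{1/(n-1)}$ is
superadditive on the nef cone when $B$ is nef.

The next inequality comes from the work of Xiao and Popovici
(see \cite{Xia15}, \cite{Pop16}, \cite{LX17}). We recall the proof, since the exact constant
matters for us.

\begin{lemm}\label{reverse}
Let $A$, $B$, $C$ be nef classes and let $m+\nu=n$. Then
\begin{equation*}
(B^n)\,(A^m\cdot C^{\nu})\leq\binom{n}{\nu}(A^m\cdot B^{\nu})\,(B^m\cdot C^{\nu}).
\end{equation*}
\end{lemm}

\begin{proof}
By continuity we may assume that the classes are K\"ahler. Take K\"ahler forms $a\in A$ and
$c\in C$. Yau's theorem gives a K\"ahler form $b\in B$ such that $b^n$ is a constant multiple
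of $a^m\wedge c^{\nu}$. At a point, choose a $b$-orthonormal frame in which $a$ is diagonal.
Let $a_I$ and $c_J$ denote the principal minors of $a$ and $c$ of sizes $m$ and $\nu$. The
inequality $\sum_I a_Ic_{I^{c}}\leq(\sum_I a_I)(\sum_J c_J)$ reads
\begin{equation*}
\frac{a^m\wedge c^{\nu}}{b^n}\leq\binom{n}{\nu}\,
\frac{a^m\wedge b^{\nu}}{b^n}\cdot\frac{b^m\wedge c^{\nu}}{b^n}.
\end{equation*}
We take square roots, integrate against $b^n$, and apply the Cauchy--Schwarz inequality.
\end{proof}

We also need the Diskant inequality of \cite{BFJ09}. Their proof applies to K\"ahler classes
in view of Theorem \ref{morse} (3).

\begin{lemm}\label{diskant}
Let $A$ and $B$ be K\"ahler classes. Put $\tau:=\sup\{t\ |\ A-tB\text{ is big}\}$ and
$\lambda:=\big((A^{n-1}\cdot B)/(B^n)\big)^{1/(n-1)}$. Then $\tau\leq\lambda$ and
\begin{equation*}
(\lambda-\tau)^n\leq\lambda^n-(A^n)/(B^n).
\end{equation*}
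\end{lemm}

\begin{proof}
Let $0\leq t<\tau$ and let $Q$ be a moving part of $A-tB$. We have
$((Q+tB)^{n-1}\cdot B)\leq(A^{n-1}\cdot B)$. Superadditivity therefore gives
$t\leq\lambda$ and $(Q^{n-1}\cdot B)\leq(\lambda-t)^{n-1}(B^n)$. Since
$\vol(A-\tau B)=0$, Theorem \ref{morse} (3) yields
\begin{equation*}
(A^n)\leq n(B^n)\int_0^{\tau}(\lambda-t)^{n-1}dt
=(B^n)\big(\lambda^n-(\lambda-\tau)^n\big).\qedhere
\end{equation*}
\end{proof}

\subsection{Gluing of K\"ahler potentials}
We say that a class on $M$ is \textit{K\"ahler along} an analytic subset $Y$ if it has a smooth
representative which is positive definite on $T_yM$ for every $y\in Y$. The following lemma is
a form of \cite[Proposition 3.3]{DP04}.

\begin{lemm}\label{glue}
Let $Z\subset M$ be an analytic subset which does not contain $V$, and assume that $\mu$ is an
isomorphism over $V\setminus Z$. Suppose that $\B$ is K\"ahler along $Z$, and that $\mu^{*}\B$
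contains a K\"ahler current which is smooth outside $\mu^{-1}(Z)$. Then $\B$ is K\"ahler along
$V\cup Z$.
\end{lemm}

\begin{proof}
Take a smooth form $\theta\in\B$ which is positive on a neighborhood $U$ of $Z$, and write the
current as $\mu^{*}\theta+dd^c\varphi$. After adding a small multiple of a
quasi-plurisubharmonic function with logarithmic poles along $\mu^{-1}(Z)$, we may assume that
$\varphi$ tends to $-\infty$ along $\mu^{-1}(Z)$. We regard $\varphi$ as a smooth function on
the manifold $V\setminus Z$.

Choose $C$ with $\varphi+C>2$ on the compact set $V\setminus U$. Let $h$ be a regularized
maximum of $\varphi+C$ and $0$, which agrees with the usual maximum where $|\varphi+C|\geq1$.
Then $\theta+dd^ch$ is positive on $V\setminus Z$, and $h$ has compact support in
$V\setminus Z$. Extend $h$ to a smooth function on $M$ which vanishes near $Z$.

Put $\rho:=\sum_{i,j}\chi_i|f_{ij}|^2$, where $\{\chi_i\}$ is a partition of unity and the
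$f_{ij}$ generate the ideal of $V\cup Z$ near the support of $\chi_i$. The form $dd^c\rho$ is
semi-positive at the points of $V\cup Z$, and its kernel at $y\in V\setminus Z$ is $T_yV$.
Outside the support of $h$, the form $\theta$ is already positive at the points of $V\cup Z$.
By compactness, $\theta+dd^c(h+C'\rho)$ is positive at all points of $V\cup Z$ when $C'$ is large.
\end{proof}

\section{Intersection numbers and faces of the Mori cone}

\subsection{The leading intersection form}
In this subsection and the next, $\A$ is a nef flag and $F:=F(\A)$. We first show that the form
$(\ \cdot\ )_V$ has the basic properties of the intersection form on a fiber.

\begin{prop}\label{form}
Fix $V$, and write $\nu=\nu(V)$ and $m=m(V)$.

$(1)$ If $k$ is lexicographically larger than $\nu$ and $|k|\leq d$, then
$(\A^k\cdot\B_1\cdots\B_{d-|k|}\cdot V)=0$ for all $\B_i\in\cH$. In particular,
$(\B_1\cdots\B_m)_V=0$ if one of the factors is some $\A_i$.

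$(2)$ For $\eta,\B_1,\dots,\B_j\in\cH$ with $j\leq d$, the polynomial
\begin{equation*}
s\longmapsto\big((\eta+s\A)^{d-j}\cdot\B_1\cdots\B_j\cdot V\big)
\end{equation*}
contains no exponent larger than $\nu$. The coefficient of $s^{\nu}$ is zero if $j>m$, and
otherwise it is
\begin{equation*}
\frac{(d-j)!}{\nu!\,(m-j)!}\,(\eta^{m-j}\cdot\B_1\cdots\B_j)_V.
\end{equation*}

$(3)$ If $\B_1,\dots,\B_m$ are positive on $F\setminus\{0\}$, then $(\B_1\cdots\B_m)_V>0$.
For $m=0$, this means that $(\A^{\nu}\cdot V)>0$.
\end{prop}

\begin{proof}
Let $\eta\in\cK$ and choose $c>0$ with $c\omega-\eta\in\cK$. By Lemma \ref{kleiman}, the class
$\eta+s\A$ is K\"ahler for $s\gg0$. Hence
\begin{equation*}
0<\big((\eta+s\A)^d\cdot V\big)\leq\big((c\omega+s\A)^d\cdot V\big)\qquad(s\gg0).
\end{equation*}
The polynomial on the right has leading exponent $\nu$. Thus
$(\A^k\cdot\eta^{d-|k|}\cdot V)=0$ for $k>\nu$. As $\cK$ is open in $\cH$, polarization gives (1).
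Statement (2) follows from (1) and the multinomial formula.

The polynomial $((\omega+s\A)^d\cdot V)$ is positive for $s\gg0$, so its leading coefficient is
positive. That is, $(\omega^m)_V>0$. If the $\B_i$ are K\"ahler, then
$((\omega+s\A)^{d-m}\cdot\B_1\cdots\B_m\cdot V)$ is positive for $s\gg0$, and (2) gives
$(\B_1\cdots\B_m)_V\geq0$. Choose $\e>0$ such that all $\B_i-\e\omega$ are K\"ahler. By
multilinearity, we obtain
\begin{equation*}
(\B_1\cdots\B_m)_V\geq\e^m(\omega^m)_V>0.
\end{equation*}
In general, Lemma \ref{kleiman} allows us to make each $\B_i$ K\"ahler by adding a linear
combination of $\A_1,\dots,\A_r$. By (1), this does not change $(\B_1\cdots\B_m)_V$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The following proposition passes from the individual subvarieties to the face. It requires no
uniformity of $t$ with respect to $V$.

\begin{prop}\label{noether}
Let $\B\in\cH$. Suppose that for every $V$ there is $t\in\RR^r$ such that $\B+t\A$ is big on $V$.
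Then $\B$ is positive on $F\setminus\{0\}$.
\end{prop}

\begin{proof}
We claim that, for every analytic subset $Y\subseteq M$, the class $\B+s\A$ is K\"ahler along $Y$
for $s\gg0$. The case $Y=M$ gives the proposition by Lemma \ref{kleiman}.

Suppose that the claim fails. Since $M$ is compact, there is a minimal counterexample $Y$, and
$Y$ is not empty. It has no isolated point, because a smooth form can be made positive at a
given point by adding $dd^c$ of a function supported near that point. Let $V$ be an irreducible
component of $Y$.

The big cone of $\widetilde V$ is open. Hence there are $t\in\RR^r$ and $\e>0$ such that
$\mu^{*}(\B+t\A-\e\omega)$ contains a K\"ahler current $T$ with analytic singularities. Let $Z$ be
the union of the other components of $Y$, the image of the singular locus of $T$, and the subset
of $V$ over which $\mu$ is not an isomorphism. Then $Z$ is a proper analytic subset of $Y$ which
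does not contain $V$, and $Z$ is independent of $s$.

By minimality of $Y$, the class $\B+s\A$ is K\"ahler along $Z$ for $s\gg0$. On the other hand,
\begin{equation*}
\B+s\A=(\B+t\A-\e\omega)+\big(\e\omega+(s-t)\A\big),
\end{equation*}
and the last term is K\"ahler for $s\gg0$ by Lemma \ref{kleiman}. Adding to $T$ the pull-back of a
K\"ahler form in this last class, we obtain a K\"ahler current in $\mu^{*}(\B+s\A)$ which is smooth
outside $\mu^{-1}(Z)$. By Lemma \ref{glue}, the class $\B+s\A$ is K\"ahler along $Y=V\cup Z$ for
$s\gg0$. This is a contradiction.
\end{proof}

\begin{prop}\label{nakai}
Suppose that $\B\in\cH$ is non-negative on $F$ and that $(\B^{m(V)})_V>0$ for every $V$. Then $\B$
is positive on $F\setminus\{0\}$.
\end{prop}

\begin{proof}
Fix $V$, and write $\nu=\nu(V)$ and $m=m(V)$. For $\e>0$, the class
$A:=\B+\e\omega+s\A$ is K\"ahler for $s\gg0$. By Proposition \ref{form} (2), the polynomial
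\begin{equation}\label{siu}
(A^d\cdot V)-d\,(A^{d-1}\cdot\e\omega\cdot V)
\end{equation}
in $s$ contains no exponent larger than $\nu$. Its coefficient of $s^{\nu}$ is
\begin{equation*}
\frac{d!}{\nu!\,m!}\Big\{\big((\B+\e\omega)^m\big)_V
-m\e\,\big((\B+\e\omega)^{m-1}\cdot\omega\big)_V\Big\},
\end{equation*}
where the second term is absent if $m=0$. We fix $\e$ so small that this coefficient is positive.
Then \eqref{siu} is positive for $s\gg0$. Theorem \ref{morse} (1), applied on $\widetilde V$,
shows that $A-\e\omega=\B+s\A$ is big on $V$ for $s\gg0$. Thus Proposition \ref{noether} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) The inequalities are necessary by Proposition \ref{form} (3). Conversely, assume that they
hold and that $\B$ is not positive on $F\setminus\{0\}$. Put
\begin{equation*}
u:=-\min\{\B\cdot\gamma\ |\ \gamma\in F,\ \omega\cdot\gamma=1\}\geq0.
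\end{equation*}
The class $\B+u\omega$ is non-negative on $F$ and vanishes at a non-zero element of $F$. By the
binomial formula, $((\B+u\omega)^{m(V)})_V>0$ for every $V$. This contradicts Proposition
\ref{nakai}.

(2) A fiber class is positive on $\cK$ by Proposition \ref{form} (3), and it is orthogonal to
every $\A_i$ by Proposition \ref{form} (1). Hence it is a non-zero element of $F$. It remains to
show that a class $\xi\in\cH$ which vanishes on all fiber classes vanishes on $F$. For every $V$
with $m=m(V)\geq1$, polarization gives $(\xi\cdot\B_2\cdots\B_m)_V=0$ for all $\B_i\in\cH$. Therefore
\begin{equation*}
\big((\omega+c\,\xi)^j\cdot\omega^{m-j}\big)_V=(\omega^m)_V>0
\end{equation*}
for all $c\in\RR$ and $1\leq j\leq m$. By (1), the class $\omega+c\,\xi$ is positive on
$F\setminus\{0\}$ for every $c\in\RR$. This forces $\xi=0$ on $F$.

(3) An extremal ray is a face, so it equals $F(\A)$ for some nef flag $\A$. By (2), it contains a
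fiber class. Finally, a finite-dimensional closed convex cone with a compact slice is the convex
hull of its extremal rays.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
For the movable cone we need a statement which involves no proper subvariety.

\begin{lemm}\label{trivial}
Let $\A$ be a nef class on $M$ of numerical dimension $\nu=n-m<n$. Suppose that
$(\A^{\nu}\cdot\xi^j\cdot\omega^{m-j})=0$ for $1\leq j\leq m$. Then for every $\e>0$ the class
$\xi+\e\omega+s\A$ is big for all large $s$.
\end{lemm}

\begin{proof}
After multiplying $\xi$ and $\e$ by the same small positive number, we may assume that
$\omega+\xi$ is K\"ahler. Put $B:=\omega+s\A$ and $A:=B+\xi$. By Proposition \ref{form} with $V=M$,
the quotient $(B^n)/s^{\nu}$ has a positive limit, while $(B^{n-j}\cdot\xi^j)=o(s^{\nu})$ for
$j\geq1$. Thus $(A^n)/(B^n)$ and $(A^{n-1}\cdot B)/(B^n)$ tend to $1$ as $s\to\infty$.
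Consequently the number $\tau$ of Lemma \ref{diskant} tends to $1$. It follows that
\begin{equation*}
A-(1-\e)B=\xi+\e\omega+\e s\A
\end{equation*}
is big for all large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\cH=N^1(X)_{\RR}$ and the flag $(L)$. By Theorem \ref{main2} (2), the span of $F(L)$ is
generated by the classes $L^{\nu(V)}\cdot H^{m(V)-1}\cdot V$, where $m(V)\geq1$ and $H$ is ample.
By continuity, it suffices to use ample $\QQ$-divisors $H$. These generators are rational.

Now put $G:=\Mov(X)\cap L^{\perp}$. If $L$ is big, then $G=\{0\}$. Otherwise let $\nu=n-m$ be the
numerical dimension of $L$. For an ample $\QQ$-divisor $H$, the rational class
$L^{\nu}\cdot H^{m-1}$ belongs to $G$. Suppose that $\xi\in N^1(X)_{\RR}$ vanishes on all these
classes. By polarization, both $\xi$ and $-\xi$ satisfy the assumption of Lemma \ref{trivial}. Hence
$|\xi\cdot\gamma|\leq\e\,\omega\cdot\gamma$ for all $\gamma\in G$ and $\e>0$, so $\xi$ vanishes on $G$.
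Therefore the classes $L^{\nu}\cdot H^{m-1}$ generate the span of $G$.
\end{proof}

\subsection{An example}
We construct a pseudo-effective Cartier divisor $L$ for which $\Mov(X)\cap L^{\perp}$ is an
irrational ray. We use a standard linear matrix inequality whose only solution is irrational.

Let $E_1$ and $E_2$ be non-isogenous elliptic curves without complex multiplication, and put
$Y:=E_1^2\times E_2^2$. Then $N^1(Y)_{\RR}$ is the space of pairs of real symmetric $2\times2$
matrices. Pairs of integral matrices are classes of line bundles, and a class is pseudo-effective
if and only if both matrices are positive semi-definite. The class
\begin{equation*}
D_t:=\left(\begin{pmatrix}1&t\\ t&2\end{pmatrix},\
\begin{pmatrix}2t&2\\ 2&t\end{pmatrix}\right)
\end{equation*}
is pseudo-effective exactly for $t=\sqrt2$. Let
$p:X=\mathbb{P}(\mathcal{O}_Y(D_1)\oplus\mathcal{O}_Y(D_2))\to Y$ be the projective bundle, and let
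$L$ be its tautological class. The splitting of the symmetric powers shows that the
pseudo-effective cone of $X$ is the closed cone generated by $L-p^{*}D_1$, $L-p^{*}D_2$ and the
pull-backs of pseudo-effective classes. In particular,
\begin{equation*}
L=p^{*}D_{\sqrt2}+(2-\sqrt2)(L-p^{*}D_1)+(\sqrt2-1)(L-p^{*}D_2)
\end{equation*}
is pseudo-effective.

A class $\gamma\in L^{\perp}$ is determined by $g:=p_{*}\gamma$, which we regard as a pair of
symmetric matrices by the trace pairing. By the last formula, $\gamma$ is movable if and only if
both matrices are positive semi-definite and $D_t\cdot g=0$ for all $t$. The condition at
$t=\sqrt2$ gives $g=(a\,uu^{T},\,b\,vv^{T})$ with $a,b\geq0$, where $u=(\sqrt2,-1)^{T}$ and
$v=(1,-\sqrt2)^{T}$. The vanishing of the coefficient of $t$ gives $a=\sqrt2\,b$. Thus
$\Mov(X)\cap L^{\perp}$ is a single ray. It has no non-zero rational point, because two entries of
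$uu^{T}$ have an irrational ratio.

\section{The restricted volume along a nef class}

From now on $\cH=H^{1,1}(M,\RR)$, and $\A$ is a single nef class of numerical dimension
$\nu=n-m<n$. The class $\A^{\nu+1}$ contains a positive current of mass zero, so it vanishes in
cohomology. Hence $\A$ has the same numerical dimension on every K\"ahler modification of $M$.

\subsection{Proof of Theorem \ref{main3}}
By \eqref{moving}, the supremum in the theorem equals
\begin{equation*}
R(\B):=\sup_Q\,(Q^m\cdot\A^{\nu}),
\end{equation*}
where $Q$ runs over the moving parts of the classes $\B+s\A$ with $s\geq0$. Choose $c>0$ such that
$c\omega-\B$ is K\"ahler. If $Q$ is a moving part of $\B+s\A$, then $c\omega+s\A-Q$ is
pseudo-effective. In particular $R(\B)\leq c^m(\omega^m\cdot\A^{\nu})<\infty$.

\medskip
\noindent\textbf{(Step 1)} We bound the volume from below. Let $Q$ be a moving part of
$\B+s_0\A$. For $s\geq s_0$ we have
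\begin{equation*}
\vol(\B+s\A)\geq\big((Q+(s-s_0)\A)^n\big)\geq\binom{n}{\nu}(s-s_0)^{\nu}(Q^m\cdot\A^{\nu}).
\end{equation*}
Hence the lower limit of $\vol(\B+s\A)/\binom{n}{\nu}s^{\nu}$ is at least $R(\B)$.

\medskip
\noindent\textbf{(Step 2)} We bound the volume from above. Suppose that $\B+s\A$ is big, and let
$Q$ be one of its moving parts. Lemma \ref{reverse}, applied to $\omega$, $Q$ and $\A$, gives
\begin{align*}
(Q^n)\,(\omega^m\cdot\A^{\nu})
&\leq\binom{n}{\nu}(\omega^m\cdot Q^{\nu})\,(Q^m\cdot\A^{\nu})\\
&\leq\binom{n}{\nu}\big(\omega^m\cdot(c\omega+s\A)^{\nu}\big)\,R(\B).
\end{align*}
Taking the supremum over $Q$, we obtain
\begin{equation*}
\vol(\B+s\A)\leq\binom{n}{\nu}s^{\nu}\big(1+O(s^{-1})\big)R(\B).
\end{equation*}
This bound is trivial if $\B+s\A$ is not big. Therefore the limit exists, and $\va(\B)=R(\B)$.

\medskip
\noindent\textbf{(Step 3)} We prove continuity and numerical invariance. Let $\B$ vary in a bounded
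set, and choose $c$ such that $(c-1)\omega-\B$ is K\"ahler on this set. By Theorem \ref{morse} (3)
and the continuity of the volume, for $0\leq\e\leq1$ we have
\begin{equation*}
0\leq\vol(\B+\e\omega+s\A)-\vol(\B+s\A)\leq n\e\,\big((c\omega+s\A)^{n-1}\cdot\omega\big).
\end{equation*}
The last intersection number is $O(s^{\nu})$. Thus $0\leq\va(\B+\e\omega)-\va(\B)\leq C\e$, with $C$
uniform on the bounded set. Since $\va$ does not decrease when a K\"ahler class is added, it is
continuous.

Let $\xi$ be as in the theorem. By polarization and Lemma \ref{trivial}, the class
$\xi+\e\omega+s_0\A$ is big for some $s_0$. Hence
\begin{equation*}
\vol\big(\B+\xi+\e\omega+(s+s_0)\A\big)\geq\vol(\B+s\A),
\end{equation*}
and so $\va(\B+\xi+\e\omega)\geq\va(\B)$. Letting $\e\to0$ gives $\va(\B+\xi)\geq\va(\B)$. The same
argument for $-\xi$ gives the opposite inequality.\qed

\subsection{Properties of the restricted volume}
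By its definition, $\va$ is homogeneous of degree $m$, and it does not decrease when a
pseudo-effective class is added. It is positive at $\B$ if and only if $\B+s\A$ is big for some $s$.
Indeed, a K\"ahler current with analytic singularities gives a moving part $Q$ such that
$Q-\e\omega$ is nef for some $\e>0$.

\begin{prop}\label{relmorse}
Let $A$ and $B$ be nef classes on a K\"ahler modification of $M$. If $\B+s_0\A-(A-B)$ is
pseudo-effective for some $s_0$, then
\begin{equation*}
\va(\B)\geq(A^m\cdot\A^{\nu})-m\,(A^{m-1}\cdot B\cdot\A^{\nu}).
\end{equation*}
\end{prop}

\begin{proof}
For $s\geq0$, Theorem \ref{morse} (2) gives
\begin{equation*}
\vol(\B+(s_0+s)\A)\geq\big((A+s\A)^n\big)-n\big((A+s\A)^{n-1}\cdot B\big).
\end{equation*}
We divide by $\binom{n}{\nu}s^{\nu}$, use $n\binom{n-1}{\nu}=m\binom{n}{\nu}$, and let $s\to\infty$.
\end{proof}

For the rest of the paper we assume that $m=2$. We use the letter $q$ also for the form defined by
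$\A^{n-2}$ on a modification of $M$, and we write $q(\B):=q(\B,\B)$. The class $\A$ lies in the kernel
of $q$, and $q(\omega)>0$. Applying the Hodge index theorem to K\"ahler classes which tend to $\A$, we
see that $q$ has exactly one positive eigenvalue. Thus, if $q(\delta)>0$, then $q$ is negative
semi-definite on the $q$-orthogonal complement of $\delta$, and every isotropic vector in this
complement lies in the kernel of $q$.

\begin{prop}\label{positive}
If $q(\B)>0$ and $q(\B,\omega)>0$, then $\va(\B)\geq q(\B)$.
\end{prop}

\begin{proof}
Put $R:=\va(\B)$, and assume first that $R>0$. Let $Q$ be a moving part of some $\B+s\A$ with
$q(Q)>0$. Then $q(Q,\B)\geq q(Q)>0$, so the Hodge index theorem gives
$q(Q,\B)\geq\sqrt{q(Q)q(\B)}$. Write $\B=\eta_1-\eta_2$ with K\"ahler classes $\eta_1,\eta_2$ on $M$.
For $t>0$, we apply Proposition \ref{relmorse} to $(1+t)\B$ with $A=Q+t\eta_1$ and $B=t\eta_2$. This
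gives
\begin{equation*}
(1+t)^2R\geq q(Q)+2t\,q(Q,\B)-2t^2q(\eta_1,\eta_2).
\end{equation*}
By Theorem \ref{main3}, we can make $q(Q)$ arbitrarily close to $R$. Hence
\begin{equation*}
(1+t)^2R\geq R+2t\sqrt{R\,q(\B)}-2t^2q(\eta_1,\eta_2).
\end{equation*}
Comparing the terms of first order in $t$, we obtain $R\geq q(\B)$.

Now consider the convex cone $\{\B\ |\ q(\B)>0,\ q(\B,\omega)>0\}$. Its subset on which $\va>0$ is
open and contains $\omega$. By continuity and the inequality just proved, this subset is also closed
in the cone. Therefore it is the whole cone.
\end{proof}

\subsection{Proof of Theorem \ref{main4}}
Let $\cP$ be the closed cone of classes which satisfy condition (1). We denote a divisor and its class
by the same letter. Distinct prime divisors $D$ and $D'$ satisfy $q(D,D')\geq0$, because $D\cdot D'$ is
an effective cycle and $\A$ is nef.

\begin{lemm}\label{push}
Let $Q$ be a nef class on a K\"ahler modification $\pi:M'\to M$. Then $\pi_{*}Q\in\cP$ and
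$q(Q)\leq q(\pi_{*}Q)$.
\end{lemm}

\begin{proof}
For a pseudo-effective class $\eta$, we have $q(\pi_{*}Q,\eta)=q(Q,\pi^{*}\eta)\geq0$. The class
$\delta:=Q-\pi^{*}\pi_{*}Q$ is $q$-orthogonal to every class pulled back from $M$, and in particular to
$\omega$. Hence $q(\delta)\leq0$, and $q(Q)=q(\pi_{*}Q)+q(\delta)\leq q(\pi_{*}Q)$.
\end{proof}

Consequently, each moving part $Q$ of a class $\B+s\A$ yields an effective $\RR$-divisor $E_Q$ on $M$
such that $\B+s\A=\pi_{*}Q+E_Q$ and
\begin{equation}\label{EQ}
\B-E_Q\in\cP,\qquad q(Q)\leq q(\B-E_Q).
\end{equation}
We also note that, if $P_1,P_2\in\cP$ and $P_2-P_1$ is the class of an effective $\RR$-divisor, then
\begin{equation}\label{mono}
q(P_2)-q(P_1)=q(P_1+P_2,\,P_2-P_1)\geq0.
\end{equation}

\noindent\textbf{(Step 1)} We construct $N$. Choose $Q$ with $q(Q)>0$. The divisors $N$ with
$0\leq N\leq E_Q$ and $\B-N\in\cP$ form a non-empty compact set. Take one for which the sum of the
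coefficients is minimal, and put $P:=\B-N$. Condition (1) holds, and $q(P)\geq q(Q)>0$ by \eqref{EQ}
and \eqref{mono}.

Suppose that $q(P,N_i)>0$ for some $i$. For small $\e>0$, the class $P':=P+\e N_i$ satisfies
$q(P',D)\geq0$ for every prime divisor $D$. Every big class can be written as $\pi_{*}Q'+E'$ with $Q'$
nef and $E'$ effective. The class $\pi_{*}Q'$ is pseudo-effective and belongs to $\cP$, so
\begin{equation*}
q(P',\pi_{*}Q')=q(P,\pi_{*}Q')+\e\,q(\pi_{*}Q',N_i)\geq0.
\end{equation*}
Thus $q(P',\cdot)$ is non-negative on the big cone, and $P'\in\cP$. This contradicts the minimality of
$N$. Hence condition (2) holds.

Next we show that $q(N_i,\omega)>0$ for every $i$. The linear form $q(N_i,\cdot)$ is non-negative on
the K\"ahler cone. If it vanished at the interior point $\omega$, it would vanish identically, and we
could remove $N_i$ from $N$. This again contradicts minimality.

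Let $G\neq0$ be an $\RR$-divisor supported on $N$. Write $G=G_{+}-G_{-}$ with effective divisors
$G_{\pm}$ which have no common component. Both are $q$-orthogonal to $P$, so $q(G_{\pm})\leq0$. If
$G_{\pm}\neq0$, then $q(G_{\pm},\omega)>0$. In that case $G_{\pm}$ is not in the kernel of $q$, and so
$q(G_{\pm})<0$. It follows that
\begin{equation*}
q(G)=q(G_{+})+q(G_{-})-2q(G_{+},G_{-})<0,
\end{equation*}
which is condition (3).

\medskip
\noindent\textbf{(Step 2)} We prove uniqueness. Let $N$ be any effective divisor which satisfies
(1)--(3), and let $E$ be effective with $\B-E\in\cP$. We claim that $N\leq E$. Write
$N-E=G_{+}-G_{-}$ as above. Then $G_{+}$ is supported on $N$, and $\B-E=P+G_{+}-G_{-}$. Therefore
\begin{equation*}
0\leq q(\B-E,G_{+})=q(G_{+})-q(G_{-},G_{+})\leq q(G_{+}).
\end{equation*}
By (3) we get $G_{+}=0$, which proves the claim. Two divisors satisfying (1)--(3) thus dominate each
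other, and so they are equal.

\medskip
\noindent\textbf{(Step 3)} We compute the restricted volume. By Step 2, we have $N\leq E_Q$ for every
moving part $Q$ of every class $\B+s\A$. Hence $q(Q)\leq q(P)$ by \eqref{EQ} and \eqref{mono}, and
Theorem \ref{main3} gives $\va(\B)\leq q(P)$.

On the other hand, we have $q(P)>0$ and $q(P,\omega)\geq0$. The Hodge index theorem then gives
$q(P,\omega)>0$. By Proposition \ref{positive},
\begin{equation*}
\va(\B)\geq\va(P)\geq q(P).
\end{equation*}

Finally, the coefficients of $N$ form the unique solution of the linear system
$q(N,N_i)=q(\B,N_i)$. If $\A$ and $\B$ are rational, this system is defined over $\QQ$. Hence $N$ and
$q(P)$ are rational.\qed

\end{document}
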